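# Algebraic stickiness is typical: power-law slowing of Fermi acceleration in the bouncer model

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the bouncer model, and of other Hamiltonian systems with mixed phase space, show survival probabilities with a power-law tail. We prove that a power-law lower bound holds at all large times for typical systems of finite smoothness. Only orbits that eventually escape are counted, so the islands themselves contribute nothing. Given a hole, almost every area-preserving $C^r$ surface map with an island that avoids it has survival probability at least $n^{-r-o(1)}$. For the complete bouncer we obtain power-law bounds at every amplitude $\epsilon<1$, after adding either a small random energy kick or a small typical vibration of the wall at a second frequency. High moments of the time needed to reach a prescribed velocity are therefore infinite. The proofs compare the system with one that carries a small net flux, which an orbit of limited length cannot detect.

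## I. Introduction

A chaotic orbit of an area-preserving map can spend a very long time near a region of regular motion. Since the early numerical work [1] it has been believed that this stickiness makes escape and recurrence statistics decay algebraically. Scaling near the critical golden curve predicts a recurrence exponent $3$ [2]. Markov tree models and simulations give values near $1.5$–$1.6$ [3–5], and universality of the exponent is an open problem [6]. These predictions rest on assumptions about the hierarchy of islands and cantori. Power laws have been derived for special systems, such as mushroom billiards [7] and diffeomorphisms built with neutral fixed points [8]. We know of no published proof that the tail of a typical smooth mixed system is bounded below by any power of time.

The question matters for Fermi acceleration. In the bouncer model a particle falls under gravity onto an oscillating wall, and its velocity can grow without bound [9]. Livorati, Kroetz, Dettmann, Caldas and Leonel [10] measured the number of collisions needed to reach a large velocity. For amplitudes below about $1$ they found a power-law tail, with fitted exponents between $1.3$ and $2.2$. They concluded that stickiness slows the acceleration, and asked about general models with mixed phase space. The related studies [11, 12] also obtain the long-time decay numerically.

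In this paper we prove that the slowing is at least algebraic for typical systems. Theorem 1 treats general area-preserving maps with an island. Theorem 2 treats the periodic bouncer with a Gaussian perturbation. Theorem 3 treats the complete bouncer when only the motion of the wall is perturbed. No self-similarity, hyperbolicity or ergodicity is assumed. The theorems concern almost every perturbation, and they do not decide the case of the exactly sinusoidal wall.

Two ingredients are classical. Composing a map with a small shift, in order to force orbits across an annulus, goes back to Birkhoff [13]. Hiding a bump between the points that an algorithm samples is Bakhvalov's method for lower bounds in numerical integration [14]. We combine them by treating an orbit as such an algorithm.

Section II sets up the mappings and the survival probability. Section III contains the results and their proofs, and Sec. IV discusses their scope.

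## II. The model, the mapping and the survival probability

We use the dimensionless variables of [10]. Gravity equals $1$ and the wall is at $y(t)=\epsilon\cos t$. The state just after a collision consists of the phase $\phi$ and the velocity $V$. Let $u=V-\dot y>0$ be the velocity relative to the wall, and let $E=u^2/2$. The complete collision mapping $T_c$ preserves
$$d\mu=u\,du\,d\phi=dE\,d\phi .$$

The height of the particle above the wall has second derivative $-\Gamma$, where $\Gamma=1+\ddot y$. We assume $\Gamma>0$, which for the sinusoid means $\epsilon<1$. A flight that starts at time $t_0$ and lasts a time $t$ has initial and final relative speeds
$$
u=t\int_0^1(1-\alpha)\,\Gamma(t_0+\alpha t)\,d\alpha,\qquad
u'=t\int_0^1\alpha\,\Gamma(t_0+\alpha t)\,d\alpha. \tag{1}
$$
Suppose that $\Gamma$, $1/\Gamma$ and $\dot\Gamma$ are bounded. Then $t$, $u$ and $u'$ are comparable and $|u'-u|\le Ct^2$, so
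$$|1/u'-1/u|\le C. \tag{2}$$

The simplified mapping $T_s$ is
$$\phi'=\phi+2V,\qquad V'=|V+k(\phi')|,\qquad k=2\dot y. \tag{3}$$

We need an invariant curve of $T_c$ at low velocity. Curves of this kind are familiar in impact systems [15]. We obtain one from Moser's small twist theorem [16], in the following form. There is $\kappa_0>0$ such that, for every $0<\delta<1$, a map
$$(\vartheta,\varrho)\mapsto(\vartheta+\delta\varrho+\delta p_1,\ \varrho+\delta p_2),\qquad 1\le\varrho\le2,$$
has an invariant spanning curve, provided that $\|p_1\|_{C^5}+\|p_2\|_{C^5}<\kappa_0$ and every spanning curve meets its image.

**Lemma 1.** *Let $0\le\epsilon<1$. There is a closed annulus $\mathcal A\subset\{0<u<1\}$ with the following property. Every area-preserving homeomorphism of the half-cylinder $u>0$ that is sufficiently $C^5$-close to $T_c$ on $\mathcal A$ has an invariant spanning curve in $\mathcal A$.*

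*Proof.* By (1), $t$ and $u'$ are analytic in $(\phi,u)$ up to $u=0$, and
$$t=2u/\Gamma+O(u^2),\qquad u'/u=1+t\dot\Gamma/(3\Gamma)+O(t^2).$$
Put $L=u\Gamma^{-1/3}$ and $\vartheta=b^{-1}\int_0^\phi\Gamma^{2/3}$, where $b$ is the mean of $\Gamma^{2/3}$. Then
$$\vartheta'=\vartheta+2L/b+O(L^2),\qquad L'=L+O(L^3).$$
Setting $2L/b=\delta\varrho$ gives Moser's form, with $p_1,p_2=O(\delta)$ in $C^5$. Fix a small $\delta$. The smallness condition then holds for $T_c$ and for all nearby maps. Every spanning curve meets its image because the finite area below it is preserved. ∎

Now let $f$ be any invertible measure-preserving map of a space $M$. Let $H$ be a hole and $\Omega=M\setminus H$. The escape time is $\tau(z)=\min\{k\ge0:f^kz\in H\}$, and a set is *trapped* if $\tau=\infty$ on it. Up to normalization, the survival probability of the escaping orbits and the recurrence statistic are
$$
P_{\rm surv}(n)=\mu\{n<\tau<\infty\},\qquad R(n)=\mu\{z\in f(H):\tau(z)\ge n\}.
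$$

If $\mu(\Omega)<\infty$, there is a standard identity [17]:
$$P_{\rm surv}(n)=\sum_{k>n}R(k)\ \ge\ nR(2n). \tag{4}$$
Indeed, $\{\tau=k\}$ is the disjoint union of $f\{\tau=k+1\}$ and $f(H)\cap\{\tau=k\}$. The set $f(H)\cap\{\tau=\infty\}$ is null, since its forward images are disjoint subsets of $\Omega$. Summing gives $\mu\{\tau=k\}=R(k)$, and (4) follows.

We write $a(n)\gtrsim b(n)$ if $a(n)\ge Cb(n)$ for some $C>0$ and all sufficiently large $n$. The constant and the threshold may depend on the realization of a random system. Throughout, $\beta\ge0$ is a smooth function supported in $(0,1)$ with integral $1$.

## III. Results

### A. A hidden flux

If a map lets more area into $\Omega$ than it lets back into the hole, the excess never returns. The maps of interest have no such excess. They can, however, agree with a map that does, except on one narrow lane that carries the flux back. There are many possible lanes, and an orbit of length $n$ visits at most $n$ of them.

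**Lemma 2.** *Let $Z\subset D\subset\Omega$, and let $G:\Omega\setminus Z\to M$ be one-to-one and measure preserving. Define the entry and exit sets*
$$I=\Omega\setminus G(\Omega\setminus Z),\qquad O=G^{-1}(H),$$
*and suppose that $\mu(I)=\mu(O)+\Phi<\infty$ with $\Phi>0$. For $0\le a<N$, let $f_a$ be invertible measure-preserving maps. Let $\{\Sigma_a\}$ and $\{\Sigma'_a\}$ be two families, each of pairwise disjoint sets, such that*

*(i) $f_a=G$ on $\Omega\setminus(D\cup\Sigma_a)$;*

*(ii) $I\setminus\Sigma'_a\subset f_a(H)$.*

*Then there are fewer than $2n$ indices $a$ for which both $D$ is trapped under $f_a$ and $R_{f_a}(n)<\Phi/2$.*

*Proof.* Let $I_k$ be the set of points of $I$ whose $G$-orbit reaches $O$ at step $k\ge 0$. The sets $G^kI_k\subset O$ are disjoint, because $G$ is one-to-one and points of $I$ have no preimage. Hence $J=I\setminus\bigcup_k I_k$ has measure at least $\Phi$.

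The $G$-orbit of a point $z\in J$ stays in $\Omega$, either forever or until it ends in $Z$. Let $m\le\infty$ be the first time at which it lies in $D$. Say that $z$ *sees* lane $a$ if $z\in\Sigma_a'$, or if $G^jz\in\Sigma_a$ for some $0\le j<\min(m,n-1)$. Each point sees at most $n$ lanes. So the sets $J_a\subset J$ of points that see lane $a$ satisfy
$$\sum_a\mu(J_a)\le n\,\mu(J).$$
Therefore $\mu(J_a)>\mu(J)/2$ for fewer than $2n$ indices.

Take any other index $a$ for which $D$ is trapped, and let $z\in J\setminus J_a$. By (ii), $z\in f_a(H)$. By (i), $f_a^jz=G^jz\in\Omega$ for $j\le\min(m,n-1)$. If $m\le n-1$, the orbit is then in $D$ and never escapes. In either case $\tau(z)\ge n$. Thus $R_{f_a}(n)\ge\mu(J\setminus J_a)\ge\Phi/2$. ∎

When $\mu(\Omega)<\infty$, the flux is simply
$$\Phi=\mu(Z), \tag{5}$$
since $\mu(I)=\mu(\Omega)-\mu(\Omega\setminus Z)+\mu(O)$.

### B. General maps with mixed phase space

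We use the standard meaning of "almost every" in infinite dimensions [18]. A Borel subset $B$ of a Polish group is *Haar null* if some probability measure vanishes on all translates $F_1BF_2$. Its complement is called *prevalent*. Prevalent sets are dense, and countable intersections of them are prevalent.

**Theorem 1.** *Let $M$ be a compact connected surface with a smooth area form, and let $r\ge1$ be an integer. There is a random area-preserving $C^r$ diffeomorphism $g$, as $C^r$-close to the identity as desired, with the following property. Fix any area-preserving homeomorphisms $F_1,F_2$ and any nonempty open hole $H$. Then almost surely $f=F_1\circ g\circ F_2$ either has no nonempty open trapped set, or satisfies*
$$
R(n)\gtrsim n^{-r-1}(\ln n)^{-2r-4},\qquad P_{\rm surv}(n)\gtrsim n^{-r}(\ln n)^{-2r-4}.
$$
*In particular, for each hole this alternative is prevalent among area-preserving $C^r$ diffeomorphisms.*

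Any island whose orbit avoids the hole is an open trapped set. For $r\ge5$, Moser's theorem provides such islands on open sets of maps. It suffices to have a nonresonant elliptic periodic orbit with nonzero twist outside $\overline H$.

*Proof.* **Step 1: tubes.** A *tube* is a smoothly embedded square $[0,1]^2$ on which the area form is $\lambda\,dx\,dy$ for a constant $\lambda$. It comes with a number $0<\kappa<1/8$, and its left and right *ends* are $\{x\le4\kappa\}$ and $\{x\ge1-4\kappa\}$.

Any two disjoint nonempty open sets contain the two ends of some tube. To see this, join them by an embedded arc, take a thin tubular neighborhood, and use area as the transverse coordinate. Using a countable base of the topology, fix a sequence of tubes $Q_1,Q_2,\dots$ that suffices for all pairs of open sets.

**Step 2: a conveyor in one tube.** Let $B(y)=\int_{-\infty}^y\beta$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in $(0,1)$ and equal to $1$ on $[\kappa,1-\kappa]$. For $0\le a<N$ and $v>0$ put
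$$K_a=v\,\chi(x)\,[B(y)-B(Ny-a)].$$
This function is compactly supported in the open square. Let $g_a$ be the time-one map of the field $(\partial_yK_a,-\partial_xK_a)$, extended by the identity. It preserves area, and the field has $C^r$ norm at most $CvN^{r+1}$.

Assume $vN\max\beta<\kappa$. Then $g_a$ changes $x$ by less than $\kappa$, and for $2\kappa\le x\le1-2\kappa$,
$$g_a(x,y)=\big(x+v\beta(y)-vN\beta(Ny-a),\ y\big).$$
So $g_a$ pushes area to the right across the whole tube and returns it through the lane
$$\Sigma_a=\{a/N\le y<(a+1)/N\}.$$

Let $Z$ be the part of the tube where $x+v\beta(y)>1$. Its area is $\lambda v$. Define $g_*(x,y)=(x+v\beta(y),y)$ on the rest of the tube, and let $g_*$ be the identity outside the tube.

Let $F$ be any area-preserving homeomorphism. Suppose that the hole contains the left end and is disjoint from the right end $D$. We claim that Lemma 2 applies to
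$$f_a=F\circ g_a,\qquad G=F\circ g_*,\qquad \Sigma'_a=F(\Sigma_a),$$
with $\Phi=\lambda v$ by (5). Condition (i) follows from the formula for $g_a$.

For (ii), take $z\in I\setminus\Sigma_a'$ and put $p=F^{-1}z$. Then $p\notin\Sigma_a$ and $p\notin g_*(\Omega\setminus Z)$, and we must show that $g_a^{-1}p\in H$. There are three cases.

- If $p$ is outside the tube, both $g_*$ and $g_a$ fix it. Hence $g_a^{-1}p=p\in H$.
- If $p$ has $x\le3\kappa$, then $g_a^{-1}p$ lies in the left end, and so in $H$.
- Otherwise $p=g_*p'$, where $p'\notin Z\cup\Sigma_a$ has $x>2\kappa$. Necessarily $p'\in H$. Thus $p'\notin D$, and so $g_ap'=g_*p'=p$.

This proves the claim.

**Step 3: the random map.** For $i,j\ge1$ take a conveyor in $Q_i$ with
$$N_j=j^22^j,\qquad v_{ij}=\delta_i\,j^{-2}N_j^{-r-1}.$$
Choose all the lane indices independently and uniformly. Take the $\delta_i$ so small that Step 2 applies and the $C^r$ norms of all the fields have an arbitrarily small sum.

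Enumerate the pairs $(i,j)$ by $l=1,2,\dots$, write $g^{(l)}$ for the corresponding conveyor, and set
$$g=g^{(1)}\circ g^{(2)}\circ\cdots.$$
This is the time-one map of the field that runs the $l$th conveyor during $[2^{-l},2^{1-l}]$. The $C^r$ norm of that field has a small time integral. Hence $g$ is an area-preserving $C^r$ diffeomorphism near the identity. The tails $g^{(>l)}$ converge to the identity, uniformly in the random choices.

**Step 4: Borel–Cantelli.** Fix a tube $Q_i$ whose left end lies in $F_2(H)$, and let $D_i$ be its right end. For $l=(i,j)$ put $\Psi_l=g^{(>l)}\circ F_2$. Then
$$\Psi_l\circ f\circ\Psi_l^{-1}=F\circ g^{(l)},\qquad F=\Psi_l\circ F_1\circ g^{(<l)}.$$
Neither $F$ nor $\Psi_l$ depends on the $l$th lane index. For large $j$, the conjugated hole $\Psi_l(H)$ contains the left end.

Consider the event that $\Psi_l^{-1}D_i$ is trapped under $f$ and
$$R_f(2^j)<\lambda_iv_{ij}/2 .$$
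Condition on all the other lane indices. If $D_i$ meets $\Psi_l(H)$, the event is impossible. Otherwise Step 2 and Lemma 2 bound its probability by $2\cdot2^j/N_j=2/j^2$. So almost surely, for every such $i$, only finitely many of these events occur.

Suppose now that $f$ has a nonempty open trapped set $U$. Choose $i$ with the left end of $Q_i$ in $F_2(H)$ and the right end in $F_2(U)$. For large $j$ we have $\Psi_l^{-1}D_i\subset U$, and therefore
$$R_f(2^j)\ge\tfrac12\lambda_i\delta_i\,2^{-j(r+1)}j^{-2r-4}.$$
Monotonicity of $R$ and (4) finish the proof. ∎

The proof also gives a $C^\infty$ statement. Let $\Lambda(n)>0$ be a prescribed decreasing sequence that decays faster than every power. Take $v_{ij}=\delta_i\Lambda(2^{j-1})^{1/2}$, with $\delta_i$ so small that the fields in $Q_i$ have total $C^i$ norm below $2^{-i}$. Then $g$ is smooth, and the conclusion becomes $R(n)\ge\Lambda(n)$ for large $n$. With $\Lambda(n)=e^{-(\ln n)^2}$, this excludes exponential and stretched exponential decay for prevalent $C^\infty$ maps with an open trapped set.

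### C. The periodic bouncer

For the bouncer, one random function of the phase is enough. Let
$$
w(\phi)=\sigma\sum_{m\ge1}m^{-s-1/2}(\xi_m\cos m\phi+\xi_m'\sin m\phi), \tag{6}
$$
where $\sigma>0$ and the $\xi_m,\xi_m'$ are independent standard Gaussians. Almost surely $w\in C^p$ for every integer $0\le p<s$ [19].

In the complete model we add $w(\phi)$ to the energy $E$ at each collision. The kick is switched off near $E=0$ so that $E$ stays positive. Precisely, choose $E_0>0$ such that $\mathcal A\subset\{E>4E_0\}$. Let $\chi(E)$ be smooth, vanishing near $0$ and equal to $1$ for $E\ge E_0$. Let $W$ be the primitive of $w$ with mean zero, and let $g_w$ be the time-one map of
$$\dot E=\chi(E)w(\phi),\qquad \dot\phi=-\chi'(E)W(\phi).$$
The kicked bouncer is the area-preserving map $f_w=T_c\circ g_w$.

In the simplified model we perturb the wall itself, taking $k=-2\epsilon\sin\phi+w(\phi)$ in (3).

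**Theorem 2.** *(a) Let $0\le\epsilon<1$, $s>5$, and $H=\{V>V_{\rm hole}\}$ with $V_{\rm hole}\ge2$. There is $\delta_0>0$, independent of $s$, $\sigma$ and $V_{\rm hole}$, such that almost surely on the event $\|w\|_{C^5}<\delta_0$, the map $f_w$ satisfies*
$$
R(n)\gtrsim n^{-s-1}(\ln n)^{-2s-4},\qquad P_{\rm surv}(n)\gtrsim n^{-s}(\ln n)^{-2s-4}. \tag{7}
$$

*(b) Let $\epsilon\ge0$, $s>0$ and $H=\{V<h\}$. Almost surely on the event $\max|k|<h$, the simplified mapping satisfies the first bound in (7). It also satisfies the second whenever it has an invariant spanning curve above $V=h$.*

Both events have probability tending to $1$ as $\sigma\to0$, provided in (b) that $h>2\epsilon$.

*Proof.* Put
$$n=2^j,\qquad N=j^2n,\qquad c=j^{-2}N^{-s-1}.$$
For $0\le a<N$ let $\ell_a=[2\pi a/N,\,2\pi(a+1)/N)$, and define on $[0,2\pi)$
$$w_a(\phi)=c\,\big[N\beta(N\phi/2\pi-a)-1\big].$$
This function has mean zero and equals $-c$ outside $\ell_a$. Also $\max|w_a|\to0$ as $j\to\infty$.

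The $m$th Fourier coefficient of $w_a$ has modulus $c\,|\hat\beta(2\pi m/N)|$, and $\hat\beta$ decays rapidly. So the Cameron–Martin norm of $w_a$ for the series (6) satisfies
$$
\|w_a\|^2\le C\sigma^{-2}c^2\sum_{m\ge1} m^{2s+1}|\hat\beta(2\pi m/N)|^2\le C'c^2N^{2s+2}=C'j^{-4}.
$$
The law of $w\pm w_a$ has relative entropy $\|w_a\|^2/2$ with respect to that of $w$. By Pinsker's inequality, the two laws differ by $O(j^{-2})$ in total variation.

*(a)* Choose $\delta_0\le E_0/2$ so that Lemma 1 applies to $f_w$ whenever $\|w\|_{C^5}<\delta_0$. The region below the invariant curve is invariant. It contains $D=\{E\le3E_0\}$, and it misses $H$, on which $u>1$. So $D$ is trapped.

Let $\mathcal B_j$ be the set of $w$ with $\|w\|_{C^5}<\delta_0$ and $R_{f_w}(n)<\pi c$. We claim that, for large $j$ and every $w$, fewer than $2n$ of the functions $w+w_a$ belong to $\mathcal B_j$.

We may assume $\max|w|\le E_0$, since otherwise none of them does. Define
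$$Z=\{E\le c\},\qquad G(\phi,E)=f_w(\phi,E-c),\qquad f_a=f_{w+w_a},\qquad \Sigma_a=\{\phi\in\ell_a\}.$$
Outside $D\cup\Sigma_a$, both $f_a$ and $G$ add $w(\phi)-c$ to the energy and then apply $T_c$. This gives (i). The map $G$ is a bijection from $M\setminus Z$ onto $M$, so $I\subset G(H)$. Hence (ii) holds with $\Sigma_a'=G(H\cap\Sigma_a)$. By (5) the flux is $2\pi c$, and Lemma 2 proves the claim.

Averaging over $a$ now gives
$$
\mathbb P(w\in\mathcal B_j)\le\frac1N\sum_a\mathbb P(w+w_a\in\mathcal B_j)+O(j^{-2})\le\frac{2n}N+O(j^{-2})=O(j^{-2}).
$$
By Borel–Cantelli, almost surely on the stated event, $R(2^j)\ge\pi\,2^{-j(s+1)}j^{-2s-4}$ for all large $j$. Monotonicity and (4) give (7).

*(b)* When $\max|k|<h$, removing the modulus in (3) does not affect excursions above $h$. We therefore work with the resulting area-preserving map of the full cylinder.

Take $D=Z=\emptyset$. Let $G$ have kick $k+c$, and let $f_a$ have kick $k-w_a$. These maps agree outside $\Sigma_a=\{\phi+2V\in\ell_a \bmod 2\pi\}$, so (i) and (ii) hold with $\Sigma_a'=G(\Sigma_a)$. The entry and exit sets have areas $\int(k+c)_+\,d\phi$ and $\int(k+c)_-\,d\phi$, so $\Phi=2\pi c$.

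The averaging argument of (a) then gives the bound on $R$. If there is an invariant spanning curve above $h$, apply (4) in the region below it. ∎

In (a), the invariant curve separates the escaping orbits from $u=0$. The tail therefore does not come from arbitrarily rapid bounces on the wall.

### D. A wall with a second frequency

The kick in Theorem 2(a) changes the collision law. We now keep elastic collisions and perturb only the motion of the wall. Let
$$y(t)=Y(t,\theta_0+\omega t),\qquad \omega=(\sqrt5-1)/2,$$
where $Y$ is a function on the torus $\mathbb T^2$. Dots denote $\partial_\phi+\omega\partial_\theta$. The collision mapping acts on $(\phi,\theta,u)$ and preserves $u\,du\,d\phi\,d\theta$, which is the flux of Liouville measure through the wall. The hole is $\{V>V_{\rm hole}\}$.

Call $Y$ *admissible* if $1+\ddot Y>0$ and $\dot Y<V_{\rm hole}$ everywhere. For $\epsilon<\min(1,V_{\rm hole})$, all walls $C^2$-close to $\epsilon\cos\phi$ are admissible.

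**Theorem 3.** *Let $q\ge3$ be an integer. There is a random function $\eta\in C^q(\mathbb T^2)$, as small as desired, with the following property. For each $Y\in C^q(\mathbb T^2)$ and each $V_{\rm hole}$, almost surely on the event that $Y+\eta$ is admissible, the bouncer with wall $Y+\eta$ satisfies*
$$
R(n)\gtrsim n^{-q-2}(\ln n)^{-4},\qquad P_{\rm surv}(n)\gtrsim n^{-q-1}(\ln n)^{-4}.
$$
*Thus these bounds are prevalent among admissible walls.*

The proof shows that two walls differing by a small bump cannot both allow fast escape. Let $\psi$ be smooth and supported in $(-1,1)$, with $0\le\psi\le1$, $\psi(0)=1$ and $\int\psi\ge1/2$. For small $\rho$, define a bump near the origin of $\mathbb T^2$ by
$$b_\rho(\phi,\theta)=\psi(\phi/\rho)\,\psi\big((\theta-\omega\phi)/\rho\big).$$
Let $\mathcal W_\gamma$ be the set of walls with
$$1+\ddot Y\ge\gamma,\qquad V_{\rm hole}-\dot Y\ge\gamma,\qquad \|Y\|_{C^3}\le1/\gamma .$$

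**Lemma 3.** *For each $\gamma>0$ there is $\kappa>0$ such that the following holds for all small $\rho$. If $Y_0$ and $Y_1=Y_0+\Delta b_\rho$ belong to $\mathcal W_\gamma$ and $0<\Delta\le\rho^3$, then*
$$R_{Y_0}(n)+R_{Y_1}(n)\ge\Delta\rho^2,\qquad n=\lfloor\kappa/\rho\rfloor .$$

*Proof.* Constants may depend on $\gamma$ and $V_{\rm hole}$. A *passage* is a time interval, of length $2\rho$, during which the phases cross the box $|\phi|<\rho$, $|\theta-\omega\phi|<\rho$. Since $\omega$ is badly approximable, distinct passages are at least $1/(C\rho)$ apart.

**A hybrid wall.** Let the wall follow $Y_0$, except that it follows $Y_1$ during the second half of each passage. At mid-passage it jumps upward by $\Delta\psi(\theta/\rho)$, and we remove the particles in the layer that it sweeps. The resulting motion is one-to-one and preserves Liouville measure. Almost every orbit can be continued backward through any number of collisions.

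Let $Z$ be the set of removed states whose speed relative to $Y_0$ is at most $\rho$. Its measure in the section $\phi=0$ is
$$2\rho\cdot\Delta\rho\int\psi\ \ge\ \Delta\rho^2.$$
For different $k$, the sets of $k$th collisions before removal in $Z$ are disjoint and have equal measure. The collisions outside the hole have finite total measure. Hence almost every orbit ending in $Z$ has visited the hole. The last such visits form a set $J$ of measure at least $\Delta\rho^2$.

**Each orbit follows one of the two walls.** Call a collision *fast* if $u\ge A\rho$. During a passage, the velocity of a free flight relative to either wall varies by $O(\rho)$, and the two wall velocities differ by $O(\rho^2)$. We can therefore fix $A$ with the following property. At a fast collision in a passage, the incoming parabola descends relative to both walls throughout that passage, and the outgoing parabola ascends relative to both.

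Take an orbit starting in $J$, and number its collisions from $0$. Collision $0$ is fast, since $u\ge\gamma$ in the hole. Let $m\le n$ be the largest index such that collisions $0,\dots,m$ all occur and are fast. Flights ending outside the hole have bounded duration. So for small $\kappa$, the segment up to collision $m$ meets at most one passage.

If the segment has no collision in a passage, it is an orbit segment for $Y_0$, because the hybrid wall is never below $Y_0$. Otherwise it has a fast collision there with some $Y_i$. By the choice of $A$, this is its only collision in the passage, and the segment stays above $Y_i$ during the rest of the passage. In both cases it is an orbit segment for one of the two smooth walls, say $Y_i$.

**The return takes more than $n$ collisions.** If $m=n$, collisions $1,\dots,n$ lie outside the hole by the definition of $J$.

If $m<n$, the next flight ends in $Z$ or in a collision that is not fast. At its end, its height above $Y_0$ is at most $\Delta$ and its relative speed is $O(\rho)$. This height has second derivative between $-C$ and $-\gamma$. It is therefore $O(\rho^2)$ throughout the flight, and collision $m$ has $u=O(\rho)$. By (2), the $Y_i$-orbit needs at least $1/(C\rho)$ further collisions to reach the hole. This exceeds $n$ when $\kappa$ is small.

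So every point of $J$ is a collision in the hole, for $Y_0$ or for $Y_1$, whose next $n$ collisions with that wall lie outside the hole. The hybrid wall coincides with that wall at the initial collision, so the two collision measures agree there. The lemma follows. ∎

*Proof of Theorem 3.* Put $\rho_j=2^{-j}$ and
$$\eta=\sum_{j\ge j_0}a_j\,j^{-4}\rho_j^{\,q}\,b_{\rho_j},$$
where the $a_j$ are independent and uniform on $\{1,\dots,j^2\}$. Since $\|b_\rho\|_{C^q}=O(\rho^{-q})$, the series converges in $C^q$, with norm $O(1/j_0)$.

Fix $\gamma$, and consider the event that $Y+\eta\in\mathcal W_\gamma$ and
$$R(\lfloor\kappa/\rho_j\rfloor)<\tfrac12j^{-4}\rho_j^{\,q+2}.$$
Condition on all coefficients except $a_j$. Two different values of $a_j$ give walls that differ by $\Delta b_{\rho_j}$, with $j^{-4}\rho_j^{\,q}\le\Delta\le\rho_j^3$. For large $j$, Lemma 3 shows that at most one value of $a_j$ produces the event. Its probability is thus at most $j^{-2}$.

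Apply Borel–Cantelli for each $\gamma=1,\frac12,\frac13,\dots$. Every admissible wall lies in one of these classes. Monotonicity of $R$ and (4) complete the proof. ∎

## IV. Final remarks and conclusions

If the velocity performed an ordinary diffusion, the time needed to cross a bounded range of velocities would have an exponential tail. Theorems 2(a) and 3 show that typical bouncers behave differently, throughout the range $\epsilon<1$. Among the particles that do reach $V_{\rm hole}$, the fraction needing more than $n$ collisions is bounded below by a power of $n$. In particular,
$$\int_{\{\tau<\infty\}}\tau^p\,d\mu=\infty$$
for $p>s$ in Theorem 2(a), and for $p>q+1$ in Theorem 3. This is a rigorous, all-time form of the slowing observed in [10]. Theorem 1 shows that the same algebraic obstruction to fast escape is present in almost every area-preserving map of finite smoothness with an island.

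Some exceptional set is unavoidable. If the hole is bounded by invariant curves and is itself invariant, then $R$ vanishes identically.

The results have three limitations.

1. They are lower bounds, and their exponents grow with the smoothness of the perturbation. They do not determine the fitted exponents of [10], the velocity growth exponent near $0.4$ reported there, or whether either is universal.
2. They use the invariant measure as the ensemble, whereas the survival curves in [10] start from a segment in the chaotic sea.
3. They do not cover an individual analytic system, such as the unperturbed sinusoidal bouncer. Nor do they cover the complete bouncer when the only perturbation is a periodic change of the wall. In that case one orbit can collide on both sides of the jump used in Lemma 3, and the comparison fails.

## References

[1] C. F. F. Karney, Physica D **8**, 360 (1983).

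[2] B. V. Chirikov and D. L. Shepelyansky, Phys. Rev. Lett. **82**, 528 (1999).

[3] J. D. Meiss and E. Ott, Phys. Rev. Lett. **55**, 2741 (1985).

[4] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).

[5] O. Alus, S. Fishman and J. D. Meiss, arXiv:1706.02519.

[6] C. P. Dettmann, *Recent advances in open billiards with some open problems*, arXiv:1007.4166.

[7] C. P. Dettmann and O. Georgiou, *Open mushrooms: stickiness revisited*, arXiv:1011.0782.

[8] Ya. Pesin, S. Senti and F. Shahidi, arXiv:2003.08503.

[9] L. D. Pustyl'nikov, Russian Math. Surveys **50**, 145 (1995).

[10] A. L. P. Livorati, T. Kroetz, C. P. Dettmann, I. L. Caldas and E. D. Leonel, Phys. Rev. E **86**, 036203 (2012); arXiv:1207.6605.

[11] C. P. Dettmann and E. D. Leonel, arXiv:1010.2228.

[12] A. L. P. Livorati *et al.*, *Transition from normal to ballistic diffusion in a one-dimensional impact system*, arXiv:1803.07159.

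[13] G. D. Birkhoff, Trans. Amer. Math. Soc. **14**, 14 (1913).

[14] N. S. Bakhvalov, Vestnik Moskov. Univ. Ser. Mat. Mekh. Astron. Fiz. Khim., no. 4, 3 (1959).

[15] V. Zharnitsky, Commun. Math. Phys. **211**, 289 (2000).

[16] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973), Ch. II; R. Ortega, Proc. London Math. Soc. **79**, 381 (1999).

[17] J. D. Meiss, Chaos **7**, 139 (1997).

[18] J. P. R. Christensen, Israel J. Math. **13**, 255 (1972); J. Mycielski, Aequationes Math. **44**, 318 (1992); B. R. Hunt, T. Sauer and J. A. Yorke, Bull. Amer. Math. Soc. **27**, 217 (1992).

[19] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed. (Cambridge University Press, 1985).
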